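\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{invariant}[theorem]{Invariant}

\newcommand{\HH}{\mathcal{H}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Insert}{\texttt{Insert}}
\newcommand{\Delete}{\texttt{Delete}}
\newcommand{\Conn}{\texttt{Conn?}}

\title{Fully Dynamic Connectivity by Reversible Path Compression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Huang, Huang, Kopelowitz, Pettie, and Thorup gave a Las Vegas data structure for fully dynamic connectivity with $O(\log n(\log\log n)^2)$ amortized expected update time and $O(\log n/\log\log\log n)$ worst case query time. We give a short proof of their theorem. Their shortcuts, which are maintained separately for each depth and type of edge, are replaced by one reversible form of path compression that moves whole subtrees.
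\end{abstract}

\section{Introduction}

A \emph{dynamic connectivity} data structure represents an undirected graph $G=(V,E)$ on $n$ fixed vertices. It starts with no edges and processes an online sequence of operations of three kinds.
\begin{itemize}
\item $\Insert(x,y)$: Add the edge $\{x,y\}$ to $E$.
\item $\Delete(x,y)$: Remove the edge $\{x,y\}$ from $E$.
\item $\Conn(x,y)$: Report whether $G$ contains a path from $x$ to $y$.
\end{itemize}
Guarantees for this problem come in several strengths. A time bound may be worst case or amortized. A randomized structure may occasionally err (Monte Carlo), or only its running time may be random (Las Vegas). The updates may be fixed in advance, or chosen by an adversary who watches the data structure.

This paper concerns amortized Las Vegas structures facing an adversary who sees everything except future random bits. We give a new proof of the best bound known in this setting.

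\begin{theorem}[Huang, Huang, Kopelowitz, Pettie, and Thorup~\cite{HHKPT}]\label{thm:main}
Dynamic connectivity has a Las Vegas solution in which each update takes $O(\log n(\log\log n)^2)$ amortized expected time and each query takes $O(\log n/\log\log\log n)$ worst case time. It explicitly maintains a spanning forest of $G$, and the bounds hold against an adversary who sees this forest and the rest of the internal state.
\end{theorem}

\subsection{A Brief History of the Problem}

\paragraph{Worst Case Time.}
Frederickson's $O(\sqrt{|E|})$ update time~\cite{Fre} was brought down to $O(\sqrt n)$ by sparsification~\cite{EGIN}. Kapron, King, and Mountjoy~\cite{KKM} reached polylogarithmic time with a Monte Carlo structure for update sequences fixed in advance. Against adaptive adversaries, $n^{o(1)}$ time was obtained first with randomization~\cite{NSW} and then without it~\cite{CGLNPS}. Polylogarithmic time is now known in expectation~\cite{MP} and with high probability~\cite{MPY}.

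\paragraph{Amortized Time.}
Henzinger and King~\cite{HK} achieved $O(\log^3 n)$ expected time per update, and Henzinger and Thorup~\cite{HT} improved this to $O(\log^2 n)$. Holm, de Lichtenberg, and Thorup~\cite{HLT} matched the latter bound deterministically, and Wulff-Nilsen~\cite{WN} saved a further $\log\log n$ factor. Thorup~\cite{Tho} obtained $O(\log n(\log\log n)^3)$ expected time. Huang, Huang, Kopelowitz, and Pettie~\cite{HHKP} removed one $\log\log n$ factor, and~\cite{HHKPT} is the joint full version of these two papers. By a lower bound of P\v{a}tra\c{s}cu and Demaine~\cite{PD}, updates or queries must take $\Omega(\log n)$ time.

\paragraph{Contribution.}
The structures of~\cite{Tho,HHKPT} arrange nested connected components in a forest of height about $\log n$. Each edge has one of $O(\log n)$ \emph{colors}, which records its depth and type. The main task is to list, sample, and recolor the edges of one color below a given node, without paying for the long non-branching paths that lead to them. In~\cite{HHKPT} every color has its own induced forest of shortcuts, and recoloring merges one induced forest into another. Edges are given primary and secondary endpoints so that the sampling counters can be updated in bulk. Nodes of high degree are expanded into four-part local trees, which need a second system of shortcuts. We make three changes.
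\begin{enumerate}
\item \emph{A shortcut moves a whole subtree.} Building a shortcut from $u$ to $v$ simply stores $v$, with all its colors, as if it were a child of $u$. Every counter is then a rounded sum over stored children, and recoloring is a bottom-up recomputation. There are no induced forests to merge and no primary or secondary endpoints. One potential function shows that this single compressed forest serves all colors at once.
\item \emph{The colors are divided into bands.} Moving a subtree moves the counters of all colors, which would cost an extra $\log\log n$ factor. We avoid this by keeping $O(\log\log n)$ copies of the structure, each with few enough colors that its counters fit in a word.
\item \emph{Children are kept in a flat bag.} All bag operations take $O(\log\log n)$ time regardless of weights, so we need neither weight-balanced trees nor shortcuts inside them.
\end{enumerate}

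Much of the rest is borrowed. Edge depths and promotions are from~\cite{HLT}. The hierarchy forest, packed approximate counters, and the use of a buffer together with blocks whose contents only decrease are from~\cite{Tho}; see also~\cite{WN}. Shortcuts of dyadic length, their removal along the updated paths, and a potential that counts missing shortcuts follow~\cite{Tho,HHKPT}. The two-stage sampling test is that of~\cite{HHKPT}, which builds on~\cite{HT}. Grouping items by weight in order to sample them is a standard device~\cite{HMM,MVN}, and our moves resemble path halving for set union~\cite{TvL}. We prove everything we use, apart from Theorem~\ref{thm:forest} and textbook facts.

\paragraph{Organization of the Paper.}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:overview} gives the algorithm and states the operations it needs (Lemma~\ref{lem:main}). Sections~\ref{sec:bags} and~\ref{sec:shortcuts} describe bags and shortcuts, and Section~\ref{sec:amortized} analyzes the shortcuts. Section~\ref{sec:main} proves Lemma~\ref{lem:main} and Theorem~\ref{thm:main}.

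\section{Preliminaries}\label{sec:prelim}

\paragraph{Witness Edges and Queries.}
We maintain a spanning forest $\F$ of $G$, whose edges are the \emph{witness} edges. Queries are answered from $\F$ alone, by storing its Euler tours in B-trees of degree $\Theta(b)$.

\begin{theorem}[Henzinger and King~\cite{HK}]\label{thm:forest}
For $2\le b\le n$, a forest on $n$ vertices can be maintained deterministically with $O(b\log n/\log b)$ time per edge insertion or deletion and $O(\log n/\log b)$ worst case time per connectivity query.
\end{theorem}

We take $b=\Theta(\log\log n)$. This gives the query time of Theorem~\ref{thm:main}, and each change to $\F$ costs $O(\log n\log\log n)$.

\paragraph{Phases.}
The updates are divided into phases. At the start of a phase, let $N$ be the least power of two that is at least $\max\{4|E|,N_0\}$, where $N_0$ is a sufficiently large constant. The phase lasts $N/4$ updates, so it involves at most $N/2$ edges and at most $N$ vertices. Within the phase we regard $G$ as a graph on $N$ slots, which are assigned to vertices on first use. Put
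\[
L=\log N=O(\log n),\qquad \ell=\lceil\log L\rceil=O(\log\log n).
\]
Our goal is $O(L\ell^2)$ time per update.

\paragraph{Edge Depths.}
Each edge $e$ has a \emph{depth} $d_e\in\{0,\dots,L-1\}$. It is initially $0$, and a \emph{promotion} increases it by one. Let $G_i$ be the spanning subgraph formed by the edges of depth at least $i$.

\begin{invariant}\label{inv:depth}
For $0\le i\le L$, the witness edges of $G_i$ form a spanning forest of $G_i$, and every component of $G_i$ has at most $N/2^i$ vertices.
\end{invariant}

\paragraph{The Hierarchy.}
The \emph{hierarchy} $\HH$ is the rooted forest whose nodes at depth $i$ are the components of $G_i$, with the parent relation given by containment. Its leaves are the vertices, all at depth $L$. The \emph{weight} $w(u)$ of a node is its number of leaves. A node counts as its own ancestor, and $x_i$ denotes the ancestor of the leaf $x$ at depth $i$. By Invariant~\ref{inv:depth}, the depth-$i$ witness edges inside a node of depth $i$ form a spanning tree on its children.

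\paragraph{Endpoints and Colors.}
An edge $\{x,y\}$ has two \emph{endpoints}, attached to the leaves $x$ and $y$. Each is the \emph{mate} of the other and has a pointer to it. The \emph{color} of an edge and of its endpoints is the pair consisting of its depth and its type, witness or non-witness.

\subsection{Computational Model}

We use a word RAM with $O(\log n)$-bit words, addition, shifts, and bitwise operations. A uniform integer from a given range is drawn from fresh random bits by rejection. This takes constant expected time, independently of the value drawn, and we count it as one step. Edge records are found through a balanced search tree, and arrays indexed by $V$ are initialized lazily. We say that $a$ is \emph{within a factor} $c$ of $a'$ if $a\le ca'$ and $a'\le ca$. In particular, $a=0$ exactly when $a'=0$.

\section{Overview of the Algorithm}\label{sec:overview}

This section describes the updates in terms of the numbered operations of Lemma~\ref{lem:main} below.

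\paragraph{The Data Structure.}
Section~\ref{sec:bags} fixes an even number $K=\Theta(L/\ell)$. We divide the edge depths into $g=O(\ell)$ \emph{bands} of at most $K/2$ consecutive depths. Each band has its own \emph{copy} of $\HH$, to which only the endpoints of that band are attached, so a copy sees at most $K$ colors. Corresponding nodes of the copies are cross-linked. Unless we say otherwise, sweeps, merges, and splits are applied to all copies, and an operation on a color is applied to the copy that owns it.

\paragraph{Sweeps.}
A node is either \emph{open} or \emph{closed}, and between updates all nodes are closed. A \emph{sweep} at two leaves $x,y$ opens all their ancestors, and then closes the open nodes in order of decreasing depth. Other operations may be performed between the closings. Ancestors of open nodes are always open. A closed node is \emph{exposed} if it is a root or its parent is open.

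\subsection{Insertion}

To insert $e=\{x,y\}$, query $\F$. The edge gets depth $0$, and it is a witness edge exactly if $x$ and $y$ were disconnected. Attach its endpoints during a sweep at $x,y$. If $e$ is a witness edge, then merge the roots $x_0$ and $y_0$ and add $e$ to $\F$.

\subsection{Deletion}

To delete $e=\{x,y\}$, start a sweep at $x,y$ and detach the endpoints of $e$. If $e$ is a non-witness edge, just finish the sweep. Otherwise remove $e$ from $\F$, close the nodes of depth greater than $d_e$, and run the following iteration for $i=d_e,d_e-1,\dots,0$ until a replacement edge is found.

Iteration $i$ starts in this state, which clearly holds for $i=d_e$.
\begin{itemize}
\item The open nodes are $C=x_i=y_i$ and its ancestors.
\item For each $i'>i$, Invariant~\ref{inv:depth} holds for $G_{i'}$, and the nodes of depth $i'$ are its components.
\item The depth-$i$ witness edges inside $C$ form two trees that together span the children of $C$. One contains $x_{i+1}$ and the other contains $y_{i+1}$.
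\end{itemize}

\subsubsection{Establishing Two Components}

Find the lighter of the two trees by Operation~(8), and merge its nodes into one node $A$. Scan $A$ for depth-$i$ witness edges and promote them all. Now $A$ is a component of $G_{i+1}$, spanned by witness edges, and $w(A)\le w(C)/2\le N/2^{i+1}$. (If $i=L-1$, then $A$ is a single vertex, so nothing is ever promoted to depth $L$.)

\subsubsection{Finding a Replacement Edge}\label{sec:search}

A \emph{replacement edge} is a depth-$i$ non-witness edge with exactly one endpoint in $A$. Its other endpoint is necessarily in $C\setminus A$. Let $p$ be the number of depth-$i$ non-witness endpoints in $A$, and let $\hat p$ be the estimate of $p$ given by Operation~(6). The \emph{search} has three steps.
\begin{description}
\item[Step 1.] If $\hat p>L$, sample $6\ell$ of these endpoints. If any sample belongs to a replacement edge, return that edge.
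\item[Step 2.] If $\hat p>L^2$, sample $32L$ of these endpoints. If more than half of the samples belong to replacement edges, return one of these edges.
\item[Step 3.] Scan all $p$ endpoints, and promote every edge whose two endpoints are both listed. Any other listed edge is a replacement edge; return one if there is one.
\end{description}
The edges promoted in Step 3 lie inside $A$, so they do not change the components of $G_{i+1}$. The search returns a replacement edge whenever one exists, whatever the random bits are.

\subsubsection{Iteration and Conclusion}

If the search returns an edge $f$, then $C$ is still connected in $G_i$. Finish the sweep, add $f$ to $\F$, and recolor it as a depth-$i$ witness edge by detaching and reattaching its endpoints in a second sweep. This restores Invariant~\ref{inv:depth}.

Otherwise $A$ and $C\setminus A$ are components of $G_i$, each spanned by witness edges. Split $C$ accordingly and close both parts. If $i=0$, we are done. If $i>0$, one node of the spanning tree on the children of $x_{i-1}$ has just been cut in two. That tree therefore falls into two trees, as iteration $i-1$ requires.

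A promotion may take an edge into the next band. In that case the scan detaches its endpoints and we put the edge in a queue. This is harmless, because depth $i+1$ is not searched again during the deletion. At the end of the deletion, each queued edge is attached to its new copy by a sweep \emph{of that copy only}.

\subsection{The Backbone of the Data Structure}

The next lemma describes one copy. Its amortization is deterministic: the total time of a sequence of operations is at most the sum of the stated bounds.

\begin{lemma}\label{lem:main}
A copy consisting of $N$ disjoint paths and no endpoints can be built in $O(NL\ell)$ time. As long as it holds at most $N$ endpoints, it supports any $N^{O(1)}$ of the following operations in the stated amortized times. Here $A$ is an exposed node, $j$ is a color, $p$ is the number of endpoints of color $j$ below $A$, and $x,y$ are the leaves of the current sweep.
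\begin{enumerate}
\renewcommand{\labelenumi}{(\arabic{enumi})}
\item \emph{Sweep.} Perform all openings and closings of one sweep. Time $O(L\ell)$.
\item \emph{Attach or detach} an endpoint at an open leaf. Time $O(\ell)$.
\item \emph{Merge} two exposed non-leaf siblings, or two exposed roots, into one node that inherits their children. Time $O(\ell)$.
\item \emph{Split.} Let $C=x_i=y_i$ be open, with distinct closed children $x_{i+1}$ and $y_{i+1}$. Make a specified one of these two the only child of a new open sibling of $C$ (a new root if $i=0$). Time $O(\ell)$.
\item \emph{Scan.} List the $p$ endpoints, and then recolor or detach any of them, as the caller chooses. Time $O((p+1)\ell^2)$.
\item \emph{Count.} Return a number within a factor $2$ of $p$. Time $O(1)$.
\item \emph{Sample.} If $p>0$, return one of the $p$ endpoints, each with probability within a factor $9/8$ of $1/p$, and report whether its mate is below $A$. Time $O(L\ell)$.
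\item \emph{Lighter tree.} Let $C=x_i=y_i$ be open, with all its children closed. Suppose that the edges of color $j$ with an endpoint below $C$ form two trees that span the children of $C$ and separate $x_{i+1}$ from $y_{i+1}$. Return the nodes of a tree of weight at most $w(C)/2$. Time $O((k+1)\ell^2)$, where $k$ is the number of edges of that tree.
\end{enumerate}
\end{lemma}

\section{Approximate Counters and Bags}\label{sec:bags}

A \emph{counter} is an integer in $[0,N]$ of the form $a2^e$ with $0\le a<2^{4\ell+1}$ and $e\geq 0$. Rounding an integer in $[0,N]$ down to a counter has relative error at most $L^{-4}$. There are $M=O(L^5)$ counters, so each can be encoded in $O(\ell)$ bits. Let $K$ be the largest even number such that $K$ counters fit in $L/3$ bits; then $K=\Theta(L/\ell)$. A \emph{vector} has one counter for each color of a copy. In $O(N)$ time we build tables that convert between integers and counters and that add two vectors, rounding down, in constant time.

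A \emph{bag} is a set of \emph{entries}, each carrying a vector. In our use, the entries of a bag sum to at most $N$ in every coordinate.

\begin{lemma}\label{lem:bag}
Over any $N^{O(1)}$ operations, we can create an empty bag, insert an entry, delete a given entry, and unite two bags in $O(\ell)$ amortized time each. The following queries are supported in the stated worst case times.
\begin{itemize}
\item \emph{Owner:} return the bag that contains a given entry. Time $O(\ell)$.
\item \emph{Total:} return a vector that, in every coordinate, is at most the exact sum of the entries and within a factor $1+L^{-3}$ of it. Time $O(1)$.
\item \emph{List$(j)$:} return the $k$ entries whose $j$th counter is nonzero. Time $O(1+k\ell)$.
\item \emph{Pick$(j)$:} return a random entry, each with probability within a factor $1+L^{-3}$ of its share of the (nonzero) sum of the $j$th counters. Time $O(\ell)$.
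\end{itemize}
\end{lemma}

\begin{proof}
The entries are leaves of AVL trees, in which each internal node stores the rounded sum of its two children. One tree of the bag is its \emph{buffer} and the others are \emph{blocks}. Every root points to the bag. A deletion sets the vector of a leaf to zero and recomputes its ancestors, but leaves the leaf in place. A union concatenates the two buffers and pools the blocks. If the new buffer has at least $L^{12}$ leaves, it becomes a block and the buffer is left empty. An insertion is a union with a one-entry bag. All trees have fewer than $2L^{12}$ leaves, so the work on trees is $O(\ell)$ per operation.

A bag that has blocks also has an \emph{index}. For every color $j$ and nonzero counter $a$, the index has an array $Z_{j,a}$ of the blocks whose root has $j$th counter $a$. For every $j$, it has a list of the nonempty arrays and the prefix sums over $a$ of $a|Z_{j,a}|$. It also has the rounded total of all blocks. When a block is added, or the vector at its root changes, we refile the block and recompute the lists and sums from scratch, in $O(KM)$ amortized time. In a union, the blocks of the bag with fewer blocks are added to the other bag.

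A block never changes shape and rounded addition is monotone, so the counters at its root only decrease. Its root vector thus changes at most $KM$ times. The block changes bags $O(L)$ times, since each move at least doubles the number of blocks in its bag. It therefore causes $O((KM+L)KM)=O(L^{12})$ work on indexes, which is $O(1)$ for each insertion that created one of its leaves.

\emph{Owner} climbs to a root. \emph{Total} adds the vector of the buffer to the total in the index. \emph{List} descends through nonzero counters from the buffer and from the blocks in the nonempty arrays. \emph{Pick} first chooses between the buffer and the blocks in proportion to their $j$th sums. In the second case it chooses $a$ in proportion to $a|Z_{j,a}|$, by binary search in the prefix sums, and then a uniform block of $Z_{j,a}$. It then descends the chosen tree, selecting each child in proportion to its $j$th counter.

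Every stored sum results from $O(\ell)$ nested roundings, so it is within a factor $1+O(\ell/L^4)$ of the exact sum. \emph{Pick} makes $O(\ell)$ choices, so its probabilities are off by a factor of $1+O(\ell^2/L^4)$. Both factors are at most $1+L^{-3}$ because $N\ge N_0$.
\end{proof}

\section{Shortcut Infrastructure}\label{sec:shortcuts}

From here until Section~\ref{sec:theorem} we work in one copy.

\paragraph{Shortcuts.}
A \emph{shortcut} joins a node $u$, its \emph{top}, to a proper descendant $v$, its \emph{bottom}. Its \emph{length}, the distance from $u$ to $v$, must be a power of two that divides the depth of $u$. We identify a shortcut by its bottom and its length. A shortcut of length $2s$ consists of two \emph{halves}, which are shortcuts of length $s$. There are at most $\ell$ lengths greater than $1$, and a root-to-leaf path contains fewer than $2L$ shortcuts.

\paragraph{The Compressed Forest.}
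Every non-root node $v$ has a \emph{span} $s(v)$, initially $1$, which is the length of some shortcut with bottom $v$. The top of that shortcut is the \emph{holder} of $v$. A shortcut with bottom $v$ is \emph{built} if its length is at most $s(v)$. The holder of an endpoint is its leaf.

Making every node and endpoint a child of its holder gives the \emph{compressed forest}. Let $n_j(v)$ be the number of endpoints of color $j$ that descend from $v$ in the compressed forest. The words ``below'', ``parent'', and ``ancestor'' always refer to $\HH$.

\begin{invariant}\label{inv:short}\leavevmode
\begin{enumerate}
\renewcommand{\labelenumi}{(\alph{enumi})}
\item Both halves of a built shortcut are built.
\item A built shortcut of length greater than $1$ has a closed top.
\item Every node has a bag, with one entry for each endpoint and each closed node that it holds. An endpoint carries the unit vector of its color. The $j$th counter of a node $v$ of depth $d$ is at most $n_j(v)$ and within a factor $(1+L^{-3})^{L+1-d}$ of it.
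\end{enumerate}
\end{invariant}

By (b), no built shortcut jumps over an exposed node $A$. Hence the compressed path from any endpoint below $A$ passes through $A$, and $n_j(A)$ is the true number of endpoints of color $j$ below $A$.

To \emph{refresh} a closed non-root node is to replace its entry by one that carries the \emph{Total} of its own bag. If the entries in that bag satisfy (c), then so does the new entry.

The holder of a closed node is not stored, but is found by \emph{Owner}. A node $v$ stores its depth, weight, and span, and a stack of its ancestors at distances $1,2,4,\dots,s(v)/2$. For each length greater than $1$, it also stores a doubly linked list of the nodes it holds with that span. The parent of $v$ is its holder if $s(v)=1$, and is the first node of its stack otherwise.

\paragraph{Lifting and Dropping.}
Let $v$ have span $s$ and holder $m$. Suppose that there is a shortcut of length $2s$ from a closed node $u$ to $v$, and that its upper half is built. The depth of $m$ is an odd multiple of $s$, so $m$ has span exactly $s$ and is held by $u$. To \emph{lift} $v$, delete it from the bag of $m$, refresh $m$, and insert $v$ into the bag of $u$. Then push $m$ on the stack of $v$, double $s(v)$, and update the lists. To \emph{drop} $v$ is to reverse these steps.

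A lift builds one shortcut and a drop destroys one. Each takes $O(\ell)$ time and changes $n_j(\cdot)$ only at $m$. So both preserve (c), and a lift also preserves (a) and (b).

\subsection{Sweeps, Merges, and Splits}\label{sec:sweeps}

A sweep first finds the ancestors of $x$ and $y$, and keeps them in two arrays that merges and splits update. It then opens these nodes by increasing depth.

\paragraph{Opening.}
To open an exposed node $u$, delete it from the bag of its parent, if it has one. Then drop every node that $u$ holds with span greater than $1$, in order of decreasing span. Each shortcut destroyed in this way is, at that moment, a longest built shortcut both at its top and at its bottom. It is therefore not a half of a built shortcut, and (a) is preserved. By (a), its upper half is still built, so the drop is legal. Afterwards $u$ holds only its children (or its endpoints, if it is a leaf), and (b) holds with $u$ open.

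\paragraph{Closing.}
Throughout the closing stage, \emph{every shortcut that lies on the root path of $x$ or $y$ and has a closed top is built}. To close a node $u$ of depth $d$, mark it closed and insert it into the bag of its parent, if it has one, with the \emph{Total} of its own bag. Then, for each $z\in\{x,y\}$ with $z_d=u$, build the missing shortcuts from $u$ toward $z$ in order of increasing length. Each needs one lift: its lower half has a closed top and so is built, and its upper half was handled just before it.

\paragraph{Attaching, Merging, and Splitting.}
Attaching or detaching an endpoint changes only the bag of an open leaf. To merge two exposed nodes, delete their entries, unite their bags, concatenate their lists, add their weights, and insert an entry for the result. (Roots have no entries.) No stack mentions either node, since a node on a stack is jumped over by a built shortcut. A split moves one entry to the bag of a new open node and adjusts two weights. These operations take $O(\ell)$ time, change no span, and preserve Invariant~\ref{inv:short}.

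\subsection{Scanning}\label{sec:scan}

Consider a scan of an exposed node $A$ for color $j$. Let $S$ be the set of leaves that carry the $p$ endpoints. The \emph{trace} $T$ consists of $A$ and the nodes on the compressed paths from $S$ to $A$, as they are before the scan. Let $\R$ be the set of shortcuts that lie on the paths of $\HH$ from $A$ to $S$. The scan has three stages.
\begin{enumerate}
\item Find $T$ and the $p$ endpoints by a depth-first search from $A$, using \emph{List}$(j)$.
\item Recolor or detach the chosen endpoints, and refresh the nodes of $T$ from the bottom up. No other closed node has its counts changed, so this restores (c).
\item For $s=1,2,4,\dots$ with $2s\le L$, lift every $v\in T$ that has span $s$ and is the bottom of a shortcut of length $2s$ whose top is at or below $A$.
\end{enumerate}

\begin{lemma}\label{lem:scan}
The lifts of stage 3 are legal, they build only shortcuts of $\R$, and afterwards all of $\R$ is built. If there are $r$ lifts, then $|T|=O(r+1+p\ell)$ and the scan takes $O(r\ell+(p+1)\ell^2)$ time.
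\end{lemma}

\begin{proof}
Suppose inductively that the shortcuts of length $s$ in $\R$ are built when round $s$ begins. Every $v\in T$ is an ancestor of a leaf in $S$. So each shortcut that the round builds is in $\R$, as is its upper half, and the lift is legal.

Now take a shortcut in $\R$ of length $2s$, with bottom $v$. If $v\in T$, then it is built already or round $s$ builds it. If $v\notin T$, then some shortcut on the original compressed path from a leaf of $S$ jumps over $v$. The depth of $v$ is a multiple of $2s$, so that shortcut is longer than $2s$, and ours is obtained from it by repeated halving. By (a), ours was built before the scan. This completes the induction.

After the scan, the compressed path from a leaf of $S$ to $A$ always takes the longest shortcut that does not rise above $A$. It thus cuts an interval of depths into its maximal dyadic subintervals, of which there are at most two of each length. So the union of these paths has $O(1+p\ell)$ nodes. A lift removes at most one node from this union, namely the old holder. Hence $|T|=O(r+1+p\ell)$. The three stages spend $O(\ell)$ time per node of $T$, per endpoint, and per lift.
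\end{proof}

\section{Amortized Analysis of the Shortcuts}\label{sec:amortized}

\begin{lemma}\label{lem:lifts}
The total number of lifts and drops is $O(L)$ per sweep plus $O((p+1)\ell)$ per scan of $p$ endpoints.
\end{lemma}

\begin{proof}
Every drop undoes an earlier lift, so it suffices to count lifts. The closings of a sweep make fewer than $4L$ of them.

Call a shortcut from $u$ to $v$ \emph{$j$-wanted} if $u$ is closed, some endpoint of color $j$ is below $u$, and all such endpoints are below $v$. Call it \emph{wanted} if it is $j$-wanted for some $j$. Define
\[
\Phi=\text{the number of wanted shortcuts that are not built.}
\]
Initially $\Phi=0$. We examine how each operation changes it.

\emph{Openings, attachments, detachments, splits, and merges do not increase $\Phi$.}
Opening $u$ destroys only shortcuts with top $u$, and these are no longer wanted. Operations (2) and (4) change the set of endpoints below open nodes only. After a merge, a wanted shortcut whose top is the merged node was already wanted with its old top, and no other shortcut with a closed top is affected.

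\emph{A scan with $r$ lifts decreases $\Phi$ by at least $r-2p\ell$.}
Let the scan be of $A$ and color $j$. We first show that a shortcut outside $\R$ that is $j'$-wanted after the scan was $j'$-wanted before it. Its top is closed, and so is not a proper ancestor of $A$. If the top is outside the subtree of $A$, nothing below it has changed. Otherwise no scanned endpoint is below its bottom, so the endpoints there are unchanged and $j'\ne j$. The scan takes color $j'$ away from no endpoint, so the shortcut was $j'$-wanted before.

Since all of $\R$ ends up built, $\Phi$ falls by at least the number of lifts that built a previously wanted shortcut. To bound the other lifts, fix a length $s>1$. The shortcuts of length $s$ in $\R$ are the edges of a forest with at most $p$ leaves. If one of them is the only such shortcut leaving its top, then it was $j$-wanted. A forest with at most $p$ leaves has at most $2p$ edges leaving nodes with two or more children. Summing over $s$ gives at most $2p\ell$ other lifts.

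\emph{The closings of a sweep that contains $q$ scans increase $\Phi$ by at most $2\ell(K+q)$ in total.}
Closing $z_d$, where $z\in\{x,y\}$, can add to $\Phi$ only shortcuts with top $z_d$. The closing builds those that lead toward $z$. So if it adds a $j$-wanted shortcut of length $s>1$, then at that moment $s$ divides $d$, and
\begin{equation}\label{eq:leave}
\text{color $j$ occurs below $z_d$ but not below $z_{d+s}$.}
\end{equation}
For given $z,j,s,d$ there is at most one such shortcut.

Fix $z$, $j$, and $s$, and suppose this happens at depth $d$ and later at depth $d'<d$. Both depths are multiples of $s$, so $d'+s\le d$. Closed nodes are never split, so at the later moment $z_{d'+s}$ contains every leaf that $z_d$ contained at the earlier one. By~\eqref{eq:leave}, an endpoint at one of these closed leaves has lost color $j$ in between, and only a scan for color $j$ can cause that. The number of such depths is therefore at most one more than the number of scans for color $j$ in the sweep. Summing over the $K$ colors, at most $\ell$ lengths, and two choices of $z$ gives the claim.

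Since $\Phi\ge0$, the lifts made by scans number at most the total increase of $\Phi$ plus $2p\ell$ per scan. The lemma follows because $K\ell=O(L)$.
\end{proof}

\section{Main Operations --- Proof of Lemma~\ref{lem:main}}\label{sec:main}

Each of the $N(L+1)$ initial nodes is created in $O(\ell)$ time. Every operation below makes $N^{O(1)}$ bag operations, so Lemma~\ref{lem:bag} applies. The entries of a bag never overcount, and they count disjoint sets of endpoints, so their sums are at most $N$.

\paragraph{Operations (1)--(5).}
By Section~\ref{sec:sweeps}, Operations (2)--(4) take $O(\ell)$ time, and a sweep takes $O(L\ell)$ time plus $O(\ell)$ per lift or drop. By Lemma~\ref{lem:scan}, a scan takes $O((p+1)\ell^2)$ time plus $O(\ell)$ per lift. Lemma~\ref{lem:lifts} now gives the stated bounds.

\paragraph{Operations (6) and (7).}
By Invariant~\ref{inv:short}(c), all entries and totals are within a factor $1+O(L^{-2})$ of the counts they represent. To count, read the \emph{Total} of the bag of $A$.

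To sample, descend the compressed forest from $A$ by \emph{Pick}$(j)$ until an endpoint is reached. From a node $u$ we move to $v$ with probability within a factor $1+O(L^{-2})$ of $n_j(v)/n_j(u)$. There are at most $L+1$ moves and these ratios telescope. So each endpoint is reached with probability within a factor $1+O(1/L)\le 9/8$ of $1/p$. To test the mate, climb from it by \emph{Owner} and see whether $A$ is met. Both walks take $O(L\ell)$ time.

\paragraph{Operation (8).}
Either tree can be explored as follows, starting from $x_{i+1}$ or $y_{i+1}$. On discovering a child $B$ of $C$, list its $p_B$ endpoints of color $j$, as in stage 1 of a scan. For each of them, except the one by which $B$ was discovered, climb from its mate by \emph{Owner} to a child of $C$. This child is new, and the climb stays within its trace. The exploration changes nothing, and its worst case time is
\begin{equation}\label{eq:explore}
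O\Big(\ell\sum_B(|T_B|+p_B)\Big),
\end{equation}
where $B$ ranges over the nodes of the tree and $T_B$ is the trace of $B$.

Run the two explorations in alternating steps until one finishes. Comparing the weight of its tree with $w(C)/2$ identifies a lighter tree, whose exploration we complete. The time spent is within a constant factor of~\eqref{eq:explore} for the lighter tree.

Finally, scan each of the $k+1$ nodes of that tree for color $j$, recoloring nothing. These scans act on disjoint subtrees. By Lemma~\ref{lem:scan}, both they and~\eqref{eq:explore} cost $O(\sum_B(p_B+1)\ell^2)$ plus $O(\ell)$ per lift. Since $\sum_B p_B=2k$, Lemma~\ref{lem:lifts} gives amortized time $O((k+1)\ell^2)$. This proves Lemma~\ref{lem:main}.\qed

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:theorem}

Section~\ref{sec:overview} shows that $\F$ is a spanning forest after every update, whatever the random bits are. Theorem~\ref{thm:forest} gives the query time. An update changes $\F$ at most twice, which is within our bound. It remains to add up the amortized costs of Lemma~\ref{lem:main}, which applies because a phase makes $N^{O(1)}$ operations.

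\paragraph{Insertion.}
A sweep of all $g$ copies costs $O(gL\ell)=O(L\ell^2)$, and a merge or split in all copies costs $O(\ell^2)$. An edge is promoted fewer than $L$ times and changes bands fewer than $g$ times. For an additional $O(L\ell^2)$, its insertion can therefore prepay $O(\ell^2)$ for each promotion and one single-copy sweep for each change of band.

\paragraph{Deletion.}
The one or two sweeps of all copies cost $O(L\ell^2)$. An iteration whose lighter tree has $k$ edges costs $O((k+1)\ell^2)$, apart from its search, and it promotes those $k$ edges. There are at most $L$ iterations, so the cost not paid by promotions is $O(L\ell^2)$.

\paragraph{Finding a Replacement Edge.}
Consider one search of Section~\ref{sec:search}, and condition on everything that happened before it. Let $\rho$ be the fraction of the $p$ endpoints that belong to replacement edges, with $\rho=0$ if $p=0$. The samples are independent, and each belongs to a replacement edge with probability $\rho\pm\frac18$. Using Hoeffding's inequality for (ii) and (iii), we have:
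\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item If $\rho>1/4$, the samples of Step 1 fail to end the search with probability at most $(7/8)^{6\ell}\le1/L$.
\item If $\rho\le1/4$, the samples of Step 2 end the search with probability at most $e^{-L}\le 1/N$.
\item If $\rho>3/4$, the samples of Step 2 fail to end the search with probability at most $e^{-L}\le 1/N$.
\end{enumerate}
The three steps cost $O(L\ell^2)$, $O(L^2\ell)$, and $O((p+1)\ell^2)$, respectively. Because of the thresholds on $\hat p$, the entire search always costs $O((p+1)\ell^2)$.

Call the search \emph{productive} if $\rho\le3/4$ and it reaches Step 3. A productive search promotes $(1-\rho)p/2\ge p/8$ edges, which pay for all but $O(\ell^2)$ of its cost. If $\rho=0$, the search is always productive. If $\rho>0$, it finds a replacement edge and is the last search of the deletion. So it suffices to show that, when $\rho>0$, unproductive outcomes contribute $O(L\ell^2)$ to the expected cost.

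This is immediate if $\hat p\le L$, so assume $\hat p>L$. Step 1 costs $O(L\ell^2)$ in any case. The probability that the search samples in Step 2 and is unproductive is at most $1/L$, by (i) if $\rho>1/4$ and by (ii) otherwise. Step 2 thus contributes $O(L\ell)$. An unproductive search reaches Step 3 only if $\rho>3/4$. If $\hat p\le L^2$, this has probability at most $1/L$ by (i), and the step costs $O(L^2\ell^2)$. If $\hat p>L^2$, it has probability at most $1/N$ by (iii), and the step costs $O(N\ell^2)$. In both cases Step 3 contributes $O(L\ell^2)$.

These estimates depend only on random bits drawn during the search itself. They hold for every history, and hence against an adversary who sees the internal state.

\paragraph{Starting a Phase.}
We build the tables and the $g$ copies, and insert all current edges at depth $0$ with their current types, leaving $\F$ unchanged. Including prepayments, this costs $O(N\log n(\log\log n)^2)$. The first phase has $N=O(1)$. From one phase to the next $N$ at most doubles, so a later phase is preceded by one with at least $N/8$ updates, which absorb this cost.

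\paragraph{Combining the Costs.}
By linearity of expectation, any $t$ adaptively chosen updates take $O(t\log n(\log\log n)^2)$ expected time in total.\qed

\section{Conclusion}

One compressed forest per band is enough to match the bounds of~\cite{HHKPT}. The two $\log\log n$ factors have separate sources. A listed endpoint pays for $O(\log\log n)$ shortcuts, and a sweep pays for $O(\log\log n)$ bands; in both cases the second factor is the cost of a bag operation. We have not tried to optimize space, about which Theorem~\ref{thm:main} makes no claim. Randomness enters only in Steps 1 and 2 of the search, and we do not know whether these can be made deterministic at a similar cost.

\end{document}
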